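\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rems}{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ga}{\varGamma}
\newcommand{\La}{\varLambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\SL}{\mathrm{SL}_q(2)}
\allowdisplaybreaks

\title{Left-Covariant Differential Calculi of Classical Dimension
on the Quantum Group $\SL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be any nonzero complex number with $q^4\neq1$ and $q^6\neq1$, possibly
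a root of unity. The three-dimensional left-covariant differential calculi on
$\SL$ whose universal higher order calculus has the classical dimensions are
determined, apart from those whose quantum tangent space lies in a Borel
subalgebra. Neither invariance under automorphisms nor a prescribed basis of
one-forms is assumed. Up to diagonal automorphisms there are 16 calculi, and
further ones exist precisely when $q^{10}=1$. Heckenberger's classification of
the invariant calculi is extended to all $q$ with $q^4\ne1$, and this range is
optimal. The proofs use no computer calculations.
\end{abstract}

\noindent\textbf{MSC (2020):} 17B37, 58B32, 16T20\\
\textbf{Keywords:} quantum groups, covariant differential calculus, quantum
tangent space, roots of unity

\section{Introduction}

Covariant differential calculus on quantum groups goes back to
S.\,L.~Woronowicz \cite{W2}. His 3D-calculus on $\mathrm{SU}_q(2)$ \cite{W1}
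is only left-covariant, but it has as many differential forms in each degree
as the classical group. K.~Schm\"udgen and A.~Sch\"uler \cite{SS} found more
three-dimensional calculi. Finding tangent spaces with good properties remains
an active problem, see \cite{CHP} for spans of quantum root vectors in higher
rank.

For $\SL$ the strongest classification known to us is due to I.~Heckenberger
\cite{H}. His main theorem gives a list of 11 three-dimensional calculi under
four assumptions: $q$ is transcendental; the forms $\omega(u^1_2)$,
$\omega(u^2_1)$, $\omega(u^1_1-u^2_2)$ are a basis (condition (LI)); there are
at least three independent left-invariant 2-forms; and the calculus is
invariant under all Hopf algebra automorphisms. The proof runs a computer
algebra program through a table of 63 families of coideals. It also produces
an intermediate list of 20 items for which invariance is not required.
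Transcendence enters through the description of the Hopf dual. It is pointed
out in \cite{H} that the results hold for every $q$ which is not a root of
unity once this description is available, and we do not regard that extension
as new. (On such Hopf duals see also \cite{T}, and \cite{BCJ} for roots of
unity.)

Our main result is Theorem~\ref{t-main}. It holds for all $q\neq0$ with
$q^4\neq1$ and $q^6\neq1$ and assumes no invariance. Its first part does not
assume (LI) either: a three-dimensional calculus of classical dimension is
tangent to a Borel subalgebra or belongs to an explicit list, and every member
of the list has classical dimension. For $q^{10}\neq1$ the list consists of the
11 calculi of \cite{H} and five one-parameter families. For $q^{10}=1$ there
are new families. The second part solves the classification problem of
\cite{H}, with (LI) but without invariance, for the same values of $q$. It
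confirms 18 of the 20 items in \cite{H} and shows that the other two must be
deleted. By Corollary~\ref{c-inv} the number of invariant calculi is 11 if
$q^8\neq1$, is 10 if $q^4=-1$, and is infinite if $q^2=-1$.

Two questions are left open. We do not enumerate the calculi tangent to a
Borel subalgebra. For $q^2=-1$ and for $q^6=1\neq q^2$ we show that our list is
incomplete, but we do not determine all the additional calculi.

From \cite{H} we take the idea of bounding the square of the tangent space by
means of a PBW basis. The table of coideals is replaced by a filtration, which
leaves six types of coideals and also works at roots of unity.

Section~\ref{s-lc} collects the general facts we need. In
Section~\ref{s-dual} the relevant part of the Hopf dual is described, and
Section~\ref{s-coid} gives normal forms for its coideals. The restrictions on
the calculus are evaluated in Section~\ref{s-restr}. The main theorem and its
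consequences are in Section~\ref{s-main}.

Throughout, $q\in\C^\times$ and $q^2\neq1$. We put $p=q^2$, $t=q^{-2}$,
$\xi=q-q^{-1}$ and $[n]=(q^n-q^{-n})/\xi$. The multiplicative order of $p$ is
denoted by $\ell\in\{2,3,\dots,\infty\}$. Thus $\ell\geq4$ means that
$q^4\neq1$ and $q^6\neq1$.

\section{Left-covariant calculi and their tangent spaces}\label{s-lc}

The following facts can be found in \cite[Section 2]{H} and
\cite[Chapter 14]{KS}. Let $\A$ be a Hopf algebra with invertible antipode.
Isomorphism classes of $n$-dimensional left-covariant first order differential
calculi $\Ga$ over $\A$ correspond bijectively to $(n+1)$-dimensional right
coideals $V$ of the Hopf dual $\A^\circ$ with $1\in V$. The quantum tangent
space of $\Ga$ is $\X=\{h\in V\mid h(1)=0\}$. Let $\La$ be the algebra of
left-invariant forms in the universal higher order calculus of $\Ga$. It is the
quadratic algebra
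\[
\La=T(\X^*)/(\mathcal R^\perp),\qquad
\mathcal R=\Bigl\{\sum h_i\ot h_i'\in\X\ot\X\Bigm|\sum h_ih_i'\in V\Bigr\}.
\]
From now on $n=3$. We say that $\Ga$ has \emph{classical dimension} if
$\dim\La^k=\binom3k$ for all $k$. Let $V^2$ be the span of all products of two
elements of $V$. The first part of the next lemma is \cite[Lemma 2]{H}, which
rests on a formula of Sch\"uler.

\begin{lemma}\label{l-dim}
(i) $\dim\La^2=13-\dim V^2$.\\
(ii) If $h,h'\in\X$ are nonzero and $hh',h'h\in V$, then $\La^4\neq0$.
\end{lemma}

\begin{proof}
The space $\mathcal R=(\La^2)^*$ is the kernel of the surjection
$\X\ot\X\to V^2/V$. This gives (i). In (ii) the tensor $h\ot h'\ot h\ot h'$
lies in
$(\La^4)^*=\bigcap_{i=0}^2\X^{\ot i}\ot\mathcal R\ot\X^{\ot(2-i)}$.
\end{proof}

\section{The Hopf dual of {\boldmath$\mathcal O(\SL)$}}\label{s-dual}

Let $\A=\mathcal O(\SL)$. We write
$(u^i_j)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so that
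\[
ab=qba,\ \ ac=qca,\ \ bd=qdb,\ \ cd=qdc,\ \ bc=cb,\ \
ad-qbc=da-q^{-1}bc=1 .
\]
The map $\pi(h)=(h(u^i_j))$ is a representation of $\A^\circ$ on $\C^2$.
Condition (LI) says that $\pi\colon V\to M_2(\C)$ is bijective.

There are characters $f_\mu$ ($\mu\in\C^\times$), a primitive element $G$, and
elements $X,Y$ of $\A^\circ$ such that, with $L=f_q$,
\begin{gather*}
\pi(f_\mu)=\mathrm{diag}(\mu^{-1},\mu),\quad \pi(G)=\mathrm{diag}(-1,1),\quad
\pi(X)=\xi e_{12},\quad\pi(Y)=\xi e_{21},\\
\varDelta X=X\ot L+1\ot X,\qquad \varDelta Y=Y\ot L+1\ot Y.
\end{gather*}
In the notation of \cite{H}, $L=K^2$, $X=\xi q^{-1/2}FK$ and
$Y=\xi q^{-1/2}KE$. We put $\eps_-=f_{-1}$. The $f_\mu$ and $G$ commute, and
\begin{equation}\label{e-rel}
\begin{gathered}
f_\mu X=\mu^{-2}Xf_\mu,\quad f_\mu Y=\mu^2Yf_\mu,\quad
[G,X]=-2X,\quad[G,Y]=2Y,\\
XY-pYX=(1-p)(L^2-1).
\end{gathered}
\end{equation}
Indeed, in each relation the difference of the two sides is skew-primitive and
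is killed by $\pi$. Let $\U$ be the algebra generated by these elements, and
let $\U_0=\Lin\{f_\mu G^k\}$ be the dual of $\A/(b,c)=\C[d,d^{-1}]$.

The exchange $b\leftrightarrow c$ is an algebra automorphism and a coalgebra
antiautomorphism of $\A$. Its transpose $\theta$ reverses products, exchanges
$X$ and $Y$, and fixes $\U_0$ pointwise. It preserves right coideals, (LI) and
the dimensions of the $\La^k$.

The algebra $\A$ acts on $\A^\circ$ by $(z\tr h)(z')=h(z'z)$, and the right
coideals are the submodules. The map $\rho(h)=(u^i_j\tr h)$ is an algebra
homomorphism $\A^\circ\to M_2(\A^\circ)$. For scalars $x,y,\alpha$ we have
\begin{equation}\label{e-rho}
\rho(P)=\begin{pmatrix}q^{-1}P&x\xi\\y\xi&qP\end{pmatrix},\qquad
P=Z+\alpha L,\quad Z=xX+yY.
\end{equation}
On $\U_0$ the elements $b,c$ act as zero, $d\tr f_\mu G^k=\mu f_\mu(G+1)^k$,
and $a$ acts as the inverse of $d$. Hence, for $\phi\in\U_0$,
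\begin{equation}\label{e-act}
\begin{aligned}
d\tr X^iY^j\phi&=q^{i+j}X^iY^j(d\tr\phi),\\
b\tr X^iY^j\phi&=\xi q^j[i]\,X^{i-1}Y^j(d\tr\phi),\\
c\tr X^iY^j\phi&=\xi q^i[j]\,X^iY^{j-1}(a\tr\phi).
\end{aligned}
\end{equation}
We call $i+j$ the \emph{degree} of $X^iY^j\phi$. The span of such elements of
degree at most $n$ is denoted by $\U_n$.

\begin{lemma}\label{l-pbw}
The elements $X^iY^jf_\mu G^k$ with $i,j<\ell$ form a basis of $\U$, and
$X^\ell=Y^\ell=0$ if $\ell<\infty$. For $n<\ell$, the space $\U_n$ consists of
all $h\in\A^\circ$ which are killed by every monomial of degree $n+1$ in $b,c$.
\end{lemma}

\begin{proof}
The elements of $\A^\circ$ killed by $b$ and $c$ form $\U_0$. So
$X^\ell\in\U_0$ by \eqref{e-act}, and $[G,X^\ell]=-2\ell X^\ell$ gives
$X^\ell=0$. The same applies to $Y$, and by \eqref{e-rel} the given elements
span $\U$. For $i,j<\ell$ the operator $b^ic^j$ maps $X^iY^j\U_0$ bijectively
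onto $\U_0$ and kills the other monomials of degree at most $i+j$. This proves
linear independence. If $h$ is killed by all monomials of degree $n+1$, it also
shows that $h-h'$ is killed by all monomials of degree $n$ for some
$h'\in\U_n$. Now use induction.
\end{proof}

The \emph{leading term} of an element of $\U$ is the sum of its terms of
highest degree in this basis. Leading terms are multiplied with the rule
$YX=tXY$ in place of the last relation in \eqref{e-rel}. In degrees less than
$\ell$, polynomials in $X,Y$ therefore multiply as in the quantum plane, which
has no zero divisors.

The letters $Z$ and $W$ always denote linear combinations of $X$ and $Y$. We
call $Z=xX+yY\neq0$ \emph{pure} if $xy=0$ and \emph{mixed} otherwise. We write
$Z^g=gZg^{-1}$ for a character $g$, and $Z_k=L^kZL^{-k}=t^kxX+p^kyY$.

The entries of \eqref{e-rho} commute, and the Cayley--Hamilton theorem gives
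\begin{equation}\label{e-pow}
\begin{gathered}
b\tr P^2=x\xi[2]P,\qquad b\tr P^3=x\xi([3]P^2+xy\xi^2),\\
b\tr P^4=x\xi[2]\bigl(([2]^2-2)P^3+2xy\xi^2P\bigr),\\
d\tr P^2\in q^2P^2+\C,\qquad d\tr P^3\in q^3P^3+\C P .
\end{gathered}
\end{equation}
The formulas for $c$ are those for $b$ with the first factor $x$ replaced by
$y$. If $\ell=4$, then $[2]^2=2$, and so
\begin{equation}\label{e-four}
P^4-2xy\xi^2P^2\in\U_0 .
\end{equation}

\begin{lemma}\label{l-Q}
Let $\ell\geq4$, $P=Z+\alpha L$ with $Z\neq0$, and $Q=P^2+\delta L^2G^k$ with
$\delta\neq0$. Up to terms with lower powers of $G$, the leading term of
$[P,Q]$ is $\delta(Z-Z_2)L^2G^k\neq0$. If $\ell\geq5$, then $Q^2$ has leading
term $Z^4$. If $\ell=4$, then $Q^2-2xy\xi^2P^2$ has leading term
$2\delta Z^2L^2G^k$, again up to lower powers of $G$.
\end{lemma}

\begin{proof}
Use \eqref{e-rel}. For $\ell=4$ use also \eqref{e-four} and $Z_2=-Z$.
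\end{proof}

\section{Four-dimensional unital right coideals}\label{s-coid}

In this section $\ell\geq4$, and $V$ is a four-dimensional right coideal of
$\A^\circ$ containing $1$.

\begin{lemma}\label{l-nil}
$V\subset\U_3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-pbw} it suffices to show that the commuting operators $b,c$ are
nilpotent on $V$. Suppose that $b$ is not; the case of $c$ follows using
$\theta$. The largest subspace on which $b$ is invertible is a nonzero
submodule. Its dimension is at most 3, since $b\tr1=0$. Take a common
eigenvector $v$ of $b,c$ in it. The operators $a$ and $d$ multiply the
eigenvalue of $b$ by $q^{-1}$ and $q$, respectively, and $1,q,q^2,q^3$ are
distinct. So $a^3$ and $d^3$ kill every such eigenvector, and we may assume
that $a\tr v=0$. Then $da=1+q^{-1}bc$ gives $bc\tr v=-qv$. Let $k\leq3$ be
minimal with $d^k\tr v=0$. Applying $ad=1+qbc$ to $d^{k-1}\tr v$ we get
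$q^{2k}=1$, a contradiction.
\end{proof}

Put $V_n=V\cap\U_n$. The \emph{type} of $V$ is the sequence
$(\dim V_0,\dim V_1/V_0,\dots)$. By \eqref{e-act}, an element of degree
$n\in\{1,2,3\}$ is mapped by $b$ or $c$ to an element of degree $n-1$. So
$V_n=V_{n-1}$ implies $V=V_{n-1}$.

An element has \emph{weight} $\nu$ if it lies in the generalized eigenspace of
$d$ for $\nu$. Thus $X^iY^jf_\mu G^k$ has weight $q^{i+j}\mu$, the operators
$b,c$ divide weights by $q$, and $V$ is the sum of its weight spaces. In
particular $V_0$ has a basis consisting of elements $fG^k$, $0\le k<m(f)$,
where $f$ runs through the $f_\mu$. This defines the numbers $m(f)\geq0$.

\begin{lemma}\label{l-nf}
(i) If $X\phi+Y\psi$ is the leading term of an element of $V$, then
$\phi,\psi\in V_0$. An element of $V$ with leading term $Zf$, $f=f_\mu$, is
congruent modulo $V_0$ to $(Z+\alpha LG^{m(Lf)})f$ for some $\alpha\in\C$.

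(ii) Let $\dim V_1/V_0=1$. Then there are $Z\ne0$ and $f=f_\mu\in V_0$ such
that all leading terms of degree $n\geq1$ in $V$ are multiples of $Z^nf$.

(iii) If in addition $V_2\neq V_1$, then $V_2=V_0+\C Pf+\C Qf$ with
\[
P=Z+\alpha L,\qquad Q=P^2+WL+\delta L^2G^k,\qquad k=m(L^2f).
\]
Here either $W=0$, or $Lf\in V_0$, $\alpha=0$ and $W\notin\C(Z+Z_1)$.
\end{lemma}

\begin{proof}
(i) For the first claim apply $b$ and $c$. For the second, the component of
weight $q\mu$ has the form $(Z+L\varphi(G))f$ with a polynomial $\varphi$, and
the other components lie in $V_0$. Applying $d-q\mu$ we get
$Lf(\varphi(G+1)-\varphi(G))\in V_0$. So $\deg\varphi\leq m(Lf)$.

(ii) A leading term of degree one is an eigenvector of $d$, hence of the form
$Zf$. Let $r$ be a leading term of degree $n\geq2$. By induction
$b\tr r=\lambda Z^{n-1}f$ and $c\tr r=\lambda'Z^{n-1}f$. By \eqref{e-pow} and
$bc=cb$, the pair $(\lambda,\lambda')$ is proportional to $(x\mu,y\mu^{-1})$.
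The same is true of the nonzero pair belonging to $Z^nf$. Since $r$ is
determined by $b\tr r$ and $c\tr r$, it is a multiple of $Z^nf$.

(iii) Choose $h\in V$ of weight $q^2\mu$ with leading term $Z^2f$. The element
$(d-q^2\mu)\tr h$ lies in $V_1$, and hence in $V_0$, since $V_1/V_0$ has weight
$q\mu$. So $G$ does not occur in the terms of $h$ of positive degree. It
therefore occurs neither in $b\tr h$ nor in $c\tr h$, and one of these spans
$V_1/V_0$. This gives $Pf\in V$ with $P=Z+\alpha L$.

By \eqref{e-pow}, $b$ and $c$ map $h-P^2f$ into $V_0$, and $h-P^2f$ has weight
$q^2\mu$ modulo $\C f$. So its part of degree one is $WLf$, where $W=0$ unless
$Lf\in V_0$. Its part of degree zero is treated as in (i). Finally, if
$Lf\in V_0$, then $\alpha$ may be chosen freely, and changing $\alpha$ adds a
multiple of $Z+Z_1$ to $W$.
\end{proof}

It follows that the possible types are
\[
(4),\quad(3,1),\quad(2,2),\quad(2,1,1),\quad(1,2,1),\quad(1,1,1,1).
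\]

\section{Restrictions on the calculus}\label{s-restr}

\subsection{Borel subalgebras and the list of solutions}

\begin{defin}
The coideal $V$ and its calculus are \emph{of Borel type} if $V$ is contained
in $\sum_iX^i\U_0$, in $\sum_jY^j\U_0$, or in the algebra generated by
$X+\alpha L$ and $Y-\alpha^{-1}L$ for some $\alpha\in\C^\times$.
\end{defin}

These algebras are the analogues in $\U$ of the Borel subalgebras of
$U_q(\mathfrak{sl}_2)$ studied in \cite{LV}. Each of them has an eigenvector in
$\C^2$; for the last one it is $(1,\alpha)^{\mathrm t}$. So $V$ is not of Borel
type if it acts irreducibly on $\C^2$, and in particular if (LI) holds.

We consider the following coideals, where $g$ is one of the characters $f_\mu$.
\begin{itemize}
\item[I.] $\Lin\{1,X,Y,XY+q^2L^2\}$.
\item[II.] $\Lin\{1,g,X,Y\}$ with $g\in\{L^2,L,\eps_-L\}$.
\item[III.] $\Lin\{1,g,Xg,Yg\}$ with $g\in\{L^{-2},L^{-1},\eps_-L^{-1}\}$.
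\item[IV.] $\Lin\{1,g,Xg,Y\}$ and $\Lin\{1,g,X,Yg\}$ with $g\in\{L^2,L^{-2}\}$.
\item[V.] $\Lin\{1,L^{-1},X+\alpha L,Y-\alpha^{-1}L\}$ with $\alpha\neq0$.
\item[VI.] $\Lin\{1,g,(X+\beta L)g,Y+\gamma X+(1+q)\beta\gamma L\}$ with
$g^2=L^{-1}$ and $q\beta^2\gamma=-1$, and the images of these under $\theta$.
\item[VII.] Only if $q^{10}=1$:
$\Lin\{1,L^2,(X+\beta L)L^2,Y+\gamma X+(1+q)\beta\gamma L\}$ and the images of
these under $\theta$. Here $\gamma\in\C$ is arbitrary, $\beta\in\C$ is
arbitrary if $q^5=1$, and $\beta=0$ if $q^5=-1$.
\item[VIII.] $\Lin\{1,g,Z,Zg\}$ with $g^2=\eps_-$ and $Z$ mixed.
\end{itemize}
The list is stable under $\theta$. The rest of this section proves the
following.

\begin{prop}\label{p-nec}
Let $\ell\geq4$. Suppose that $V$ is not of Borel type and that
$\dim V^2\leq10$. If the calculus satisfies (LI) or has classical dimension,
then $V$ is one of I--VIII.
\end{prop}

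Linearly independent leading terms of elements of $V^2$ give a lower bound for
$\dim V^2$. So there cannot be eleven of them, and once ten are found, every
other leading term lies in their span. A leading term is called \emph{new} if
it is independent of those already listed. We shall often use that $q^n\neq1$
for $n=1,2,3,4,6$.

\begin{lemma}\label{l-excl}
Under the assumptions of Proposition~\ref{p-nec}:
\begin{itemize}
\item[(a)] $\eps_-\notin V$;
\item[(b)] $V$ does not contain both $P$ and $P^2$ for any $P$ of degree one;
\item[(c)] $V\neq\Lin\{1,g,Zg,Z^2g\}$ if $g$ is a character with $g^2=\eps_-$;
\item[(d)] $\dim V_0\leq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (LI) holds. The matrices $\pi(\eps_-)$ and $\pi(Z^2)$ are scalar,
the matrices $1,\pi(P),\pi(P)^2$ are linearly dependent, and $\pi(V_0)$ is
diagonal. This gives all four claims.

Now suppose that the dimension is classical. Then (a) and (b) follow from
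Lemma~\ref{l-dim}(ii) with $h=h'=\eps_--1$ and $h=h'=P-P(1)$. If (c) failed,
then $gZ=-Zg$, and $V^2$ would be spanned by the nine elements $1$, $Z^ig$
($i\leq2$) and $Z^ig^2$ ($i\leq4$). But $\dim V^2=10$.

Type $(4)$ is of Borel type. For type $(3,1)$ we have $\dim V_0^2=6$. Otherwise
a nonzero binary quadratic form on $V_0\cap\X$ would have its value in $V_0$,
and its two linear factors would contradict Lemma~\ref{l-dim}(ii). Let $P\in V$
have leading term $Zf$. Then $Z$ is mixed, as $V$ is not of Borel type. The
spaces $V_0^2$, $PV_0$ and $\C P^2$ give ten leading terms. So the leading term
of $hP$ lies in $Z\U_0$ for every nonzero $h\in V_0$. This excludes $h=f_\mu G$,
and for $h=f_\mu$ it forces $\mu^4=1$. Hence $\dim V_0^2\leq4$, a
contradiction.
\end{proof}

If $\dim V_0=2$, we write $V_0=\Lin\{1,g\}$, where $g=G$ or $g=f_\mu$. In the
second case $s:=\mu^2\neq1$ by (a). In both cases $1,g,g^2$ is a basis of
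$V_0^2$. For $\alpha,\beta\in\C$ we record
\begin{equation}\label{e-weyl}
(X+\alpha L)(Y+\beta L)-p(Y+\beta L)(X+\alpha L)=(1-p)(\eta L^2-1),
\qquad\eta=1+\alpha\beta .
\end{equation}

\subsection{Type {\boldmath$(2,2)$}}\label{ss-22}

Write $V=\Lin\{1,g,P_1,P_2\}$. We shall repeatedly use the ten elements
\begin{equation}\label{e-ten}
1,\ g,\ g^2,\quad P_1,\ P_2,\ P_1g,\ P_2g,\quad P_1^2,\ P_1P_2,\ P_2^2 .
\end{equation}

\emph{Case 1: $g=G$.} Suppose first that the leading terms of $P_1,P_2$ do not
involve $G$. Then we can take $P_1=X+\alpha L$ and $P_2=Y+\beta L$, and the
elements \eqref{e-ten} have independent leading terms. The elements
$[G,P_1]+2P_1=2\alpha L$, $[G,P_2]-2P_2=-2\beta L$ and \eqref{e-weyl} must then
lie in $V_0^2$. This requires $\alpha=\beta=\eta=0$, which is impossible.

Otherwise we may assume that $P_2$ has leading term $ZG+W$ with $Z\ne0$, and,
applying $d-q$, that $P_1$ has leading term $Z$. The elements \eqref{e-ten}
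other than $P_2$ give nine leading terms. If $Z$ is mixed, then $[G,P_1]$ and
$[G,P_2]$ give the new terms $[G,Z]$ and $[G,Z]G+[G,W]$. If $Z$ is pure, we may
assume $Z=X$ by applying $\theta$. Then $W\notin\C X$, since $V$ is not of
Borel type. Now $P_2-P_1G$ and $[P_2,P_1]$ give the new terms $W$ and
$-2X^2+WX-XW$. So Case 1 does not occur.

\medskip
From now on $g=f_\mu$. By Lemma~\ref{l-nf}(i) each $P_i$ can be taken of the
form $(Z+\alpha N_f)f$ with $f\in\{1,g\}$. Here $N_f=L$ if $Lf\notin\{1,g\}$,
and $N_f=LG$ otherwise.

\emph{Case 2: $P_1=(X+\alpha N_f)f$ and $P_2=(Y+\beta N_f)f$ with the same
$f$.} The elements \eqref{e-ten} have independent leading terms, and
\begin{equation}\label{e-A1}
gP_1-s^{-1}P_1g=(1-s^{-1})\alpha N_ffg,\qquad
gP_2-sP_2g=(1-s)\beta N_ffg .
\end{equation}
If $(\alpha,\beta)\neq(0,0)$, then $N_ffg\in V_0^2$, which forces $N_f=L$ and
$Lfg=1$. So we may always write $L$ for $N_f$. Put $\sigma=1$ if $f=1$, and
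$\sigma=s$ if $f=g$. Then
\begin{equation}\label{e-A2}
\begin{split}
P_1P_2-p\sigma^2P_2P_1=\bigl(&(1-\sigma)(\beta X+p\sigma\alpha Y)L\\
&+\sigma(1-p)(L^2-1)+\alpha\beta(1-p\sigma^2)L^2\bigr)f^2 .
\end{split}
\end{equation}
If $\alpha=\beta=0$, we get $L^2f^2\in\{1,g,g^2\}$, which gives II and III.
Let $(\alpha,\beta)\neq(0,0)$. If $f=g$, then $Lf^2=1$ and \eqref{e-A2} has a
leading term in $\Lin\{X,Y\}$, which is new. So $f=1$ and $g=L^{-1}$. As
$L^2\notin V_0^2$, we get $\alpha\beta=-1$. This is V.

\emph{Case 3: $P_1=Z+\alpha N_1$ and $P_2=(Z+\beta N_g)g$ with the same $Z$.}
Then $Z$ is mixed. The elements \eqref{e-ten} other than $P_1g$ give nine
leading terms. If $s\neq-1$, then $gP_1$ and $gP_2$ give two new ones. So
$s=-1$, that is, $g^2=\eps_-$. Then $N_1=N_g=L$ and $Lg,Lg^2\notin V_0^2$. The
space $V^2$ contains
\[
gP_1+P_1g=2\alpha Lg,\qquad P_1g-P_2=(\alpha-\beta)Lg,\qquad
gP_2+P_2g=2\beta Lg^2 .
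\]
If $\beta\neq0$, we obtain the two new terms $Lg$ and $Lg^2$. If
$\beta=0\neq\alpha$, we obtain $Lg$ and
$P_1P_2+P_2P_1=\alpha(Z+Z_1)Lg$. Hence $\alpha=\beta=0$, which is VIII.

\emph{Case 4: $P_1=Z+\alpha N_1$ and $P_2=(W+\beta N_g)g$ with $Z,W$ linearly
independent.} The elements \eqref{e-ten} have the independent leading terms
\[
1,\ g,\ g^2,\quad Z,\ Wg,\ Zg,\ Wg^2,\quad Z^2,\ ZWg,\ WW^gg^2 .
\]
From $gP_2$ and $P_2P_1$ we get $W^g\in\C W$ and $WZ^g\in\C ZW$. Suppose that
$W$ is mixed. Then $s=-1$ and $WZ\in\C ZW$. The coefficients of $X^2$ and $Y^2$
show that $WZ=ZW$, whereas $ZW-WZ$ is a nonzero multiple of $XY$. So $W$ is
pure. Applying $\theta$ if necessary, we take $W=X$ and $Z=Y+\gamma X$. Now
\begin{align}
gP_2-s^{-1}P_2g&=(1-s^{-1})\beta N_gg^2,\label{e-C1}\\
gP_1-sP_1g-\gamma(s^{-1}-s)P_2&=
(1-s)\bigl(\alpha N_1-(1+s^{-1})\beta\gamma N_g\bigr)g .\label{e-C2}
\end{align}
Both right-hand sides lie in $V_0^2$. So $\beta\neq0$ forces $N_g=L$ and
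$Lg^2=1$, and $g=L$ forces $\alpha=0$. Thus we may write $L$ for $N_1$ and
$N_g$. With $\kappa=\alpha(1-s)+\beta\gamma((sp)^{-1}-sp)$ we compute
\begin{equation}\label{e-C3}
\begin{split}
P_2P_1-spP_1P_2=\bigl(&\gamma(s^{-1}-sp)X^2+\kappa XL\\
&+s(1-p)(L^2-1)+\alpha\beta(1-sp)L^2\bigr)g .
\end{split}
\end{equation}
The term $X^2g$ would be new, so $\gamma=0$ or $s^2p=1$.

Let $\beta=0$. The term $XLg$ is new unless $g=L$, so $\alpha=0$ in any case.
Then $L^2g\in\{1,g^2\}$, that is, $g=L^{-2}$ or $g=L^2$. For these $g$ we have
$s^2p=p^{-3}$ and $s^2p=p^5$, respectively. We obtain IV, and VII with
$\beta=0$.

Let $\beta\neq0$. Then $g^2=L^{-1}$, $s=q^{-1}$ and $s^2p=1$. Moreover
$g^2,g^3,g^4\neq1$, since $q,q^3,q^2\neq1$. So $Lg=g^{-1}\notin V_0^2$, and
\eqref{e-C2} gives $\alpha=(1+q)\beta\gamma$. It follows that $\kappa=0$, and
the right-hand side of \eqref{e-C3} becomes
\[
(1-p)\bigl((q^{-1}+\beta^2\gamma)g^{-3}-q^{-1}g\bigr).
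\]
This lies in $V_0^2$ if and only if $q\beta^2\gamma=-1$ or $g^5=1$. The first
possibility is VI. The second means that $g=L^2$ and $q^5=1$, which is VII.

\subsection{Type {\boldmath$(1,2,1)$}}\label{ss-121}

By Lemma~\ref{l-nf}(i), $V_1$ is spanned by $1$, $P_1=X+\alpha L$ and
$P_2=Y+\beta L$. Let $Q\in V$ be a weight vector of degree two. Since $b^2$,
$bc$ and $c^2$ map it into $\C$, its leading term is
$r=r_1X^2+r_2XY+r_3Y^2$ with scalars $r_i$, and its weight is $q^2$. By
\eqref{e-rho}, the element $Q_0=r_1P_1^2+r_2P_1P_2+r_3P_2^2$ is an eigenvector
of $d$ for $q^2$, and $b,c$ map it into $V_1$. So $b,c$ map $Q-Q_0$ to elements
of $V_0$ of weight $q$, that is, to zero. Since $(d-q^2)\tr Q\in V_1$ has weight
$q^2$, it is zero too. Hence
\[
Q=Q_0+\delta L^2 .
\]
If $\delta=\eta=0$, then $V$ is of Borel type. So $L^2\in V^2$ by
\eqref{e-weyl}, and we have the nine leading terms
\[
1,\ L^2,\quad X,\ Y,\quad X^2,\ XY,\ Y^2,\quad Xr,\ Yr .
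\]

Suppose that $r=Z^2$ with $Z=xX+yY$. By \eqref{e-weyl}, $Q$ is congruent to
$P^2+\delta'L^2$ modulo $\C$, where $P=xP_1+yP_2$. We have $\delta'\neq0$ by
Lemma~\ref{l-excl}(b), and Lemma~\ref{l-Q} gives two new terms.

So $r$ is not a square, that is, $r_2^2\neq(1+t)^2r_1r_3$. Then $r^2\neq0$.
This is clear for $\ell\geq5$. For $\ell=4$ the coefficient of $X^2Y^2$ in
$r^2$ is $2r_1r_3+tr_2^2=t(r_2^2-(1+t)^2r_1r_3)$. We now have ten terms, so
$rX,rY\in\Lin\{Xr,Yr\}$. Suppose that $r_1\neq0$. The coefficient of $X^3$
shows that
\[
rX-Xr=(t-1)r_2X^2Y+(t^2-1)r_3XY^2
\]
is a multiple of $Yr=t^2r_1X^2Y+tr_2XY^2+r_3Y^3$. This forces $r_3=0$ and then
$r_2=0$, so that $r$ is a square. Hence $r_1=0$, and $r_3=0$ by symmetry.

Thus we can take $Q=P_1P_2+\delta L^2$, and \eqref{e-weyl} gives
\begin{equation}\label{e-E}
pQP_1-P_1Q=(1-p)\bigl(P_1+(t\delta-\eta)XL^2-\alpha(\eta+\delta)L^3\bigr).
\end{equation}
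The terms $XL^2$ and $L^3$ would be new. So $\delta=p\eta\neq0$ and $\alpha=0$.
Applying $\theta$ we get $\beta=0$. This is I.

\subsection{Type {\boldmath$(2,1,1)$}}

We show that this type does not occur. In the notation of
Lemma~\ref{l-nf}(iii), $V=\Lin\{1,g,Pf,Qf\}$. Here $f=1$, or $f=g$ is a
character. Eight leading terms come from
\[
V_0^2,\qquad ZfV_0,\qquad Z^2fV_0,\qquad Z(Z^f)^2f^2,
\]
the last one being that of $Pf\cdot Qf$. In each case we find three more. If
$W\neq0$, then $V_0=\Lin\{f,Lf\}$. So either $f=1$, $g=L$, or $f=g=L^{-1}$, and
$\alpha=k=0$.

\emph{Case 1: $Z$ is mixed, and $g=G$ or $s\neq-1$.} The leading terms of $gPf$
and $gQf$ are new, since they do not lie in $Z\U_0$ and $Z^2\U_0$,
respectively. If $f=g$, then $Qf\cdot Pf$ gives $Z^2Z^gg^2$. This is not
proportional to $Z(Z^g)^2g^2$, as one sees by cancelling the outer factors. If
$f=1$ and $W=0$, then $\delta\neq0$ by Lemma~\ref{l-excl}(b). Since
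$L^2G^k\notin V_0$, the element $[P,Q]$ gives a new term by Lemma~\ref{l-Q}.
The case $f=1$, $W\neq0$ is completed below.

\emph{Case 2: $Z$ is mixed and $s=-1$.} Then $g\neq L^{\pm1}$, so $W=0$. Suppose
first that $f=1$ or $\alpha=0$. We have $\delta\neq0$ by
Lemma~\ref{l-excl}(b),(c). If $f=g$, then $f$ anticommutes with $P$ and commutes
with $Q$. So for either $f$ the space $V^2$ contains $P^2f^2$, $(Q-P^2)f^2$,
$[P,Q]f^2$ and $Q^2f^2$. We have $V_0^2=fV_0+\C\eps_-f^2$, and this does not
contain $L^2G^kf^2$. So $(Q-P^2)f^2$ and Lemma~\ref{l-Q} give three new terms.

Now let $f=g$ and $\alpha\neq0$. Put $\bar P=Z-\alpha L$, so that
$gP=-\bar Pg$. Modulo $\U_1$,
\[
Pg\cdot Qg+Qg\cdot Pg\equiv P(\bar P-P)\bar Pg^2\equiv-2\alpha ZZ_1Lg^2 .
\]
As $V^2$ is a right coideal, we can apply $b$ and $c$. We get leading terms of
degrees 2, 1 and 0 with the factor $Lg^2\notin V_0^2$, and these are new.

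\emph{Case 3: $Z$ is pure.} We may assume $Z=X$. Since $V$ is not of Borel type,
$W=x'X+y'Y$ with $y'\neq0$. If $f=1$, then $Q-P^2$ and $[P,Q]$ have the leading
terms $WL$ and $(XW-tWX)L$. If $f=L^{-1}$, then $pQf\cdot g-(Pf)^2$ and
$Pf\cdot Qf-pQf\cdot Pf$ have the leading terms $pWL^{-1}$ and
$(XW_{-1}-pWX)L^{-1}$. In the two quadratic expressions the coefficient of $XY$
is $(1-t^2)y'$ and $(t-1)y'$, respectively. So we have two new terms.

\medskip
It remains to find an eleventh term in Case 3, and in Case 1 with $f=1$,
$W\neq0$. We take $(Qf)^2$. If $\ell\geq5$, it has degree four. Let $\ell=4$,
so that $t=-p$ and $p^2=-1$, and write $W=x'X+y'Y$. If $f=1$, then by
\eqref{e-four} the leading term is
\[
(Z^2W+WZ_1^2)L=2(xy'-px'y)(xX^2Y-pyXY^2)L .
\]
It is nonzero because $W$ is not a multiple of $Z+Z_1=(1+t)(xX+pyY)$. If
$f=L^{-1}$ and $Z=X$, the leading term is $(X^2W_{-1}+WX^2)L^{-1}$, in which
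$X^2YL^{-1}$ has the coefficient $(t+t^2)y'\neq0$. Both terms are new.

\subsection{Type {\boldmath$(1,1,1,1)$}}

This type does not occur either. By Lemmas~\ref{l-nf} and \ref{l-excl}(b),
$V_2$ is spanned by $1$, $P=Z+\alpha L$ and $Q=P^2+\delta L^2$ with
$\delta\neq0$. Let $R\in V$ have weight $q^3$ and leading term $Z^3$, and put
\[
R_0=P^3+\delta[3]Z_1L^2 .
\]
By \eqref{e-act} and \eqref{e-pow}, $b$ and $c$ map $R_0$ to multiples of
$[3]Q+xy\xi^2\in V$, and $R_0-\lambda P$ has weight $q^3$ for some $\lambda$.
So $b,c$ map $R-R_0+\lambda P$ to elements of $V_1$ of weight $q^2$, that is, to
zero. Replacing $R$ by $R+\lambda P$ we may assume $R\in R_0+\U_0$. In
particular $Z$ is mixed, since $V$ is not of Borel type.

Besides $1,Z,Z^2,Z^3$ we have the following leading terms, each to be
multiplied by $\delta L^2$:
\begin{align*}
Q-P^2&:\quad1,\\
[P,Q]&:\quad Z-Z_2,\\
R-PQ&:\quad[3]Z_1-Z,\\
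[P,R]&:\quad[3](ZZ_1-Z_1Z_2)=[3](t-t^3)(x^2X^2-p^4y^2Y^2),\\
[Q,R]&:\quad Z_2^3-Z^3+[3](Z^2Z_1-Z_1Z_2^2).
\end{align*}
Since $Z_2=(p+t)Z_1-Z$, the two linear forms have determinant $p+2+t\neq0$ with
respect to the basis $Z,Z_1$. The coefficient of $X^3$ in the last line is
$t(1-t^2)(1+t+t^2)x^3\neq0$. So we have nine independent terms.

If $\ell\geq6$, then $Q^2$ and $QR$ give the new terms $Z^4$ and $Z^5$. If
$\ell\in\{4,5\}$, consider $Q^2-PR$. Its part of degree two is
$\delta(Z^2+Z_2^2-[3]ZZ_1)L^2$. The coefficient of $XY$ in the bracket is
$(1+t)(1-p^2-t^2)xy\neq0$, so this term is new. For $\ell=5$ the eleventh term
is $Z^4$. For $\ell=4$ Lemma~\ref{l-Q} gives $Z^2L^2$. Here $[3]=1$, $Z_2=-Z$
and $ZZ_1=t(x^2X^2-y^2Y^2)+(p-1)xyXY$. So the three quadratic forms found span
the same space as $x^2X^2-y^2Y^2$, $XY$ and $Z^2$, and they are independent.

This completes the proof of Proposition~\ref{p-nec}.\qed

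\section{The main theorem}\label{s-main}

\begin{thm}\label{t-main}
Let $q$ be a nonzero complex number with $q^4\neq1$ and $q^6\neq1$. Let $\Ga$
be a three-dimensional left-covariant first order differential calculus over
$\mathcal O(\SL)$, with unital right coideal $V$.
\begin{itemize}
\item[(i)] $\Ga$ has classical dimension and is not of Borel type if and only
if $V$ is one of I--VII.
\item[(ii)] $\Ga$ satisfies (LI) and $\dim\La^2\geq3$ if and only if $V$ is one
of I--VIII, where I has to be omitted if $q^4=-1$. For VIII one has
$\dim\La^2=4$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{l-dim} and Proposition~\ref{p-nec}, either set of conditions
implies that $V$ is in the list. The spaces in the list are right coideals by
\eqref{e-rho}. It remains to determine their properties, which we may do up to
$\theta$.

For II--VIII the matrices $\pi(1),\pi(g)$ span the diagonal matrices, and the
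other two basis elements have independent off-diagonal parts. So (LI) holds.
For I put $Q=XY+pL^2$. Then $\pi(Q-p)=(1-p)\,\mathrm{diag}(t,-p)$, so (LI) holds
if and only if $p^2\neq-1$. All these coideals act irreducibly on $\C^2$, and
so none is of Borel type.

For VIII the nine elements $Z^ig^j$, $0\leq i,j\leq2$, form a basis of $V^2$.
Hence $\dim\La^2=4$.

For II--VII the elements \eqref{e-ten} are independent. By \eqref{e-A1} and
\eqref{e-A2}, or by \eqref{e-C1}--\eqref{e-C3}, there are three relations
modulo $V$ of the form
\begin{equation}\label{e-quad}
gP_1\equiv\zeta P_1g,\qquad gP_2\equiv\zeta^{-1}P_2g,\qquad
P_1P_2\equiv\lambda P_2P_1+\nu g^2,\qquad\zeta,\lambda\neq0 .
\end{equation}
For I we found ten independent elements in Subsection~\ref{ss-121}. From
\eqref{e-E}, its image under $\theta$, and \eqref{e-rel} we get
\[
QX\equiv tXQ,\qquad QY\equiv pYQ,\qquad XY\equiv p^2YX .
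\]
This is again of the form \eqref{e-quad}, with $Q$ in place of $g$. Subtracting
constants from the generators does not change these congruences. So in all
cases $\dim V^2=10$, and $B=T(\X)/(\mathcal R)$ is the quadratic algebra with
the relations \eqref{e-quad}.

Use them to rewrite $P_1g$, $P_2g$ and $P_1P_2$. The only overlap is
$P_1P_2g$, and both ways of reducing it give $\lambda gP_2P_1+\nu g^3$. Thus $B$
has the PBW basis $g^iP_2^jP_1^k$ and the Hilbert series $h_B(z)=(1-z)^{-3}$. A
quadratic algebra with a PBW basis is Koszul, and a Koszul algebra and its
quadratic dual satisfy $h_B(z)h_{B^!}(-z)=1$ \cite[Chapters 2 and 4]{PP}. Since
$\La=B^!$, its Hilbert series is $(1+z)^3$.
\end{proof}

The \emph{diagonal automorphisms} of $\A$ fix $a,d$ and send $b,c$ to
$\lambda b,\lambda^{-1}c$. They rescale $X$ and $Y$ by $\lambda$ and
$\lambda^{-1}$. For the values of $q$ considered in \cite{H} they are all the
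Hopf algebra automorphisms. We call a calculus \emph{invariant} if $V$ is
stable under them.

The items I--IV are $1+3+3+4=11$ invariant calculi. Item V is a single orbit,
and VI consists of four orbits. So for $q^{10}\neq1$,
Theorem~\ref{t-main}(i) gives exactly 16 calculi up to diagonal automorphisms.
For $q^{10}=1$ the members of VII with $\beta=0\neq\gamma$ do not occur in
I--VI.

\begin{cor}\label{c-inv}
Let $q^2\neq1$. Consider the invariant three-dimensional left-covariant calculi
with (LI) and $\dim\La^2\geq3$. If $q^8\neq1$, these are the 11 calculi I--IV.
If $q^4=-1$, they are the 10 calculi II--IV. If $q^2=-1$, there are infinitely
many.
\end{cor}

\begin{proof}
For $\ell\geq4$ this follows from Theorem~\ref{t-main}(ii). For $\ell=2$ we have
$X^2=Y^2=0$. Let $V=\Lin\{1,g,X,Y\}$ with $g=f_\mu$ and $\mu^2\neq1$. Then (LI)
holds, and $V^2$ is spanned by the nine elements $1$, $g$, $g^2$, $L^2$, $X$,
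$Y$, $Xg$, $Yg$, $XY$.

Let $\ell=3$. By (LI), $V$ is graded by the characters $\lambda^n$ of the
diagonal automorphisms, with components of dimensions $1,2,1$ for $n=-1,0,1$.
The operators $b,c$ shift this grading and are therefore nilpotent. Define
$V_n$ as the subspace killed by all monomials of degree $n+1$ in $b,c$. Then
$V_2\subset\U_2$ by Lemma~\ref{l-pbw}, and $\dim V_0\leq2$. If
$\dim V_1/V_0=1$, the proof of Lemma~\ref{l-nf}(ii) gives a leading term $Z^2f$
with $Z$ pure. This contradicts the grading. So $V$ has type $(2,2)$ or
$(1,2,1)$.

In the first case $V=\Lin\{1,g,Xf,Yf'\}$ with characters $f,f'\in V_0$. The
elements \eqref{e-ten} are independent, and by \eqref{e-rel} the condition
$\dim V^2\leq10$ is equivalent to $(L^2-1)ff'\in V_0^2$. This gives II--IV. In
the second case $V=\Lin\{1,X,Y,XY+\delta L^2\}$. The ten leading terms of
Subsection~\ref{ss-121} are still independent, and \eqref{e-E} gives
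$\delta=p$. The converse follows as in the proof of Theorem~\ref{t-main}.
\end{proof}

\begin{rems}
1. The restrictions on $q$ in Theorem~\ref{t-main} are necessary. For $\ell=2$
part (ii) fails by Corollary~\ref{c-inv}. Part (i) fails too, because $X^2=0$
implies $\La^4\neq0$ for I and II. For $\ell=3$ take
\[
V=\Lin\{1,L^{-2},XL^{-2},Y+\gamma X\},\qquad\gamma\neq0 .
\]
Here $s^2p=1$, and \eqref{e-C1}--\eqref{e-C3} give relations of the form
\eqref{e-quad}. So this calculus satisfies (LI) and has classical dimension, but
it is not in the list.

2. The Borel alternative in (i) does occur. For example,
$\Lin\{1,f_2,f_3,f_5\}$ is commutative and its square has dimension 10, so that
$\La$ is an ordinary exterior algebra.

3. In the numbering of \cite[Subsection 5.2]{H} (arXiv version), I is item 1,
II is 17, 18, 20, III is 10--12, IV is 8, 9, 13, 14, V is 19, VI is 2, 3, 15,
16, and VIII is 6, 7. Items 4 and 5, as printed there, are not solutions. They
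belong to Case 4 of Subsection~\ref{ss-22} with $\beta\neq0$ and $Lg^2=\eps_-$.
So \eqref{e-C1} yields an eleventh independent element of $V^2$, and
$\dim\La^2\leq2$.

Also, the coideal $\Lin\{1,L^{-1},XL^{-1},X^2L^{-1}+Y\}$ satisfies (LI) but does
not seem to appear in the table of \cite[Subsection 4.3]{H}. It has type
$(2,1,1)$ and so gives no further solution. Neither point affects the main
theorem of \cite{H}.

4. Up to scalar factors, the three non-constant basis elements in V are the
equitable generators of $U_q(\mathfrak{sl}_2)$ introduced by T.~Ito,
P.~Terwilliger and C.~Weng \cite{ITW}.
\end{rems}

\end{document}
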